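\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand\sF{\mathcal F}
\newcommand\sO{\mathcal O}
\newcommand\DD{\mathbb D}
\newcommand\Gm{\mathbb G_m}
\newcommand\fM{\mathfrak M}
\newcommand\Xtop{X^{G,\mathrm{top}}}
\newcommand\pD{{}^p\!D}
\newcommand\ol{\overline}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\cd{cd}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}

\title{Exact local cohomology functors on perverse coherent sheaves}
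\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08 (primary), 14B15, 17B08 (secondary)}
\keywords{perverse coherent sheaves, local cohomology, nilpotent cone}

\begin{document}

\begin{abstract}
We determine all subvarieties $Z$ for which a shift of $R\Gamma_Z$ is exact on perverse coherent sheaves, and all families of subvarieties that detect perversity, for every monotone and comonotone perversity.
Such families always exist if there are finitely many orbits, and a generic version of them exists in general.
For attracting sets of $\Gm$-actions the criterion reduces to a dimension count.
In particular, an equivariant complex $\sF$ on the nilpotent cone of a reductive group is perverse if and only if $R\Gamma_{\mathfrak n}\sF$ is concentrated in degree $0$.
This settles a problem raised by Koppensteiner.
\end{abstract}

\maketitle

\section{Introduction}

The two halves of a perverse t-structure are defined by different functors, one by stalks and the other by costalks.
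It is useful to have a single functor that sees both.
For constructible sheaves on the affine Grassmannian this role is played by cohomology with support in the semi-infinite orbits \cite[Theorem~3.5]{MV}.

Koppensteiner \cite[Theorem~6]{Kop} found a counterpart for perverse coherent sheaves.
Suppose that a group $G$ acts on $X$ with finitely many orbits and that $p$ is a strictly monotone and comonotone perversity depending only on dimension.
He considers closed subvarieties $Z$ whose intersection with an orbit closure $\ol x$, if non-empty, has codimension $-p(x)$ and is a set-theoretic local complete intersection in $\ol x$.
Assuming that there are enough such $Z$, he shows that $\sF\in D^b_c(X)^G$ is perverse exactly when all $R\Gamma_Z\sF$ lie in degree $0$.
He constructs enough of them when $X$ is affine and $-\dim x\le p(x)\le 0$.

We remove these hypotheses and prove a converse.
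Let $G$ have any number of orbits and let $p$ be any monotone and comonotone perversity.
Our main theorem (Theorem~\ref{thm:main}) says that, for $Z$ locally closed, the functor $R\Gamma_Z[d]$ is t-exact \emph{if and only if} each non-empty $Z\cap\ol x$ has both codimension and local cohomological dimension $d-p(x)$ in $\ol x$.
We call such $Z$ \emph{measuring}.
A family of them detects perversity if and only if it meets every non-empty closed invariant subset.
With finitely many orbits a finite such family always exists (Theorem~\ref{thm:existence}).
With infinitely many orbits there may be none, but the t-structure is still described by finitely many local cohomology functors over a larger field (Theorem~\ref{thm:generic}, in the appendix).

To apply the criterion to a given $Z$ one has to bound a cohomological dimension.
We show that for the attracting set of a $\Gm$-action both this invariant and the local number of equations are equal to the largest dimension of the repelling set of a fixed point (Lemma~\ref{lem:equations}).
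For attracting sets the complete intersection hypothesis therefore follows from dimension estimates (Theorem~\ref{thm:attracting}).

\begin{Ex}\label{ex:nilcone}
Let $G$ be connected reductive, in any characteristic, with nilpotent cone $N$, and let $\mathfrak n$ be the Lie algebra of the unipotent radical of a Borel subgroup.
By Corollary~\ref{cor:borel}, for every nilpotent orbit $O$ the set $\mathfrak n\cap\ol O$ is locally defined in $\ol O$ by $\frac12\dim O$ equations.
Hence $\sF\in D^b_c(N)^G$ is perverse for the middle perversity if and only if $R\Gamma_{\mathfrak n}\sF$ lies in degree $0$.
For $\mathfrak{sl}_n$ this is the problem left open in \cite[Example~1]{Kop}.
\end{Ex}

Lagrangians in symplectic varieties were proposed as measuring subvarieties in \cite{Kop}, and again by Dumanski \cite[\S1.4.4]{Dum} in connection with perverse Poisson sheaves.
We prove that the attracting Lagrangian of an isolated fixed point is always measuring (Corollary~\ref{cor:symplectic}).
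For arbitrary Lagrangians this is false, even for smooth ones (Example~\ref{ex:lagrangian}), so the condition on cohomological dimension cannot be omitted from the main theorem.
We do not know whether every conical symplectic singularity contains a measuring Lagrangian through its vertex.

The main theorem rests on two known formulas for the amplitude of local cohomology, due to Dibaei and Yassemi \cite{DY} and to Kashiwara \cite{Kas}.
The existence results refine the successive hypersurface sections of \cite[Theorem~9]{Kop}.
The idea of controlling an attracting set by the opposite repelling set comes from the constructible theory \cite{Bra,MV}.

\subsection{Setup and notation}

Throughout, $X$ is a separated scheme of finite type over an algebraically closed field $k$, and $G$ is a linear algebraic group, possibly trivial, acting on $X$.
A \emph{subvariety} is a locally closed subset with its reduced structure; it may be reducible.
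For a point $x$ of the scheme $X$, the closure is $\ol x$ and $\dim x=\dim\ol x$.
The set $\Xtop$ consists of the generic points of the irreducible components of closed $G$-invariant subsets.

The bounded coherent derived category is $D^b_c(X)$, and $D^b_c(X)^G$ is its equivariant version.
The highest and lowest degrees in which a complex $C$ has cohomology are $\sup C$ and $\inf C$.
We use the conventions $\sup 0=\dim\emptyset=-\infty$ and $\inf 0=+\infty$.

For a subvariety $Z$ we denote by $\Gamma_Z$ the derived sheaf of sections supported in $Z$, formed on an open set in which $Z$ is closed.
The degrees in which $\Gamma_Z\sF$ has cohomology do not depend on this open set.
The stalk at $x$ is $\mathbf i_x^*$, and $\mathbf i_x^!=\mathbf i_x^*\Gamma_{\ol x}$.
As in \cite{Kop}, we fix an equivariant dualizing complex $\mathcal R$ with $\mathbf i_x^!\mathcal R$ in degree $-\dim x$, and $\DD$ is the associated duality.

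\section{Perverse coherent sheaves}

It is convenient to separate the strata from the group.

\begin{Def}
A \emph{stratification} is a set $\Sigma$ of points of $X$ that contains the generic points of $X$ and those of $\ol x\cap\ol y$ for all $x,y\in\Sigma$.
A complex $\sF\in D^b_c(X)$ is \emph{adapted} to $\Sigma$ if the generic points of $\supp H^j(\sF)$ and $\supp H^j(\DD\sF)$ lie in $\Sigma$ for all $j$.
\end{Def}

The basic example is $\Sigma=\Xtop$, to which all equivariant complexes are adapted.
Any finite subset of a stratification $\Sigma$ lies in a finite stratification $\Sigma'\subseteq\Sigma$.
To see this, add the generic points of $X$ and then, repeatedly, those of the pairwise intersections of closures; the largest dimension of a new point drops in each round.
So a complex adapted to $\Sigma$ is adapted to some finite $\Sigma'\subseteq\Sigma$.

A \emph{perversity} is a function $p\colon\Sigma\to\mathbb Z$, assumed $G$-invariant when $\Sigma=\Xtop$.
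Its dual is $\ol p(x)=-\dim x-p(x)$.
We call $p$ \emph{monotone} if $p(y)\ge p(x)$ whenever $y\in\ol x$, and \emph{comonotone} if $\ol p$ is monotone.
A perversity with both properties is bounded, as one sees by comparing with the generic points of $X$.
For $\sF$ adapted to $\Sigma$ we write
\begin{align*}
\sF\in\pD^{\le0}&\quad\text{if}\quad \sup\mathbf i_x^*\sF\le p(x)\text{ for all }x\in\Sigma,\\
\sF\in\pD^{\ge0}&\quad\text{if}\quad \inf\mathbf i_x^!\sF\ge p(x)\text{ for all }x\in\Sigma,
\end{align*}
and call $\sF$ \emph{perverse} if both hold.
For $p$ monotone and comonotone on $\Xtop$ these conditions define a bounded t-structure $(\pD^{\le0}(X)^G,\pD^{\ge0}(X)^G)$ on $D^b_c(X)^G$ \cite{Bez,AB}.

Local duality \cite[\S V.6]{Har} gives, for every point $x$ of $X$,
\begin{equation}\label{eq:duality}
\inf\mathbf i_x^!\sF=-\dim x-\sup\mathbf i_x^*\DD\sF.
\end{equation}
Let $P(\sF)$ be the finite set of pairs $(j,x)$ such that $x$ is a generic point of $\supp H^j(\sF)$.
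If $p$ is monotone and comonotone and $\sF$ is adapted, then the definitions and \eqref{eq:duality} show that
\begin{equation}\label{eq:generic}
\begin{aligned}
\sF\in\pD^{\le0}&\iff j\le p(x)\text{ for all }(j,x)\in P(\sF),\\
\sF\in\pD^{\ge0}&\iff j\le \ol p(x)\text{ for all }(j,x)\in P(\DD\sF).
\end{aligned}
\end{equation}
In particular, neither condition changes if $\Sigma$ is replaced by a smaller stratification to which $\sF$ is still adapted.

The same two finite sets determine the amplitude of local cohomology.
For a subvariety $Z$ and a closed subvariety $Y$, define the \emph{local cohomological dimension}
\[
\cd(Z,Y)=\sup\Gamma_Z\sO_Y .
\]

\begin{Prop}\label{prop:amplitude}
For every $\sF\in D^b_c(X)$ and every subvariety $Z$,
\begin{align}
\sup\Gamma_Z\sF&=\max_{(j,x)\in P(\sF)}\bigl(j+\cd(Z,\ol x)\bigr),\label{eq:sup}\\
-\inf\Gamma_Z\sF&=\max_{(j,x)\in P(\DD\sF)}\bigl(j+\dim(Z\cap\ol x)\bigr).\label{eq:inf}
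\end{align}
\end{Prop}

Formula \eqref{eq:sup} is from \cite{DY}, and \eqref{eq:inf} is \cite[Proposition~5.2]{Kas}, extended to singular $X$ in \cite[Lemma~3]{Kop}.
We give short proofs, based on the following standard facts (see \cite{DNT} for the first).

\begin{Lem}\label{lem:cd}
Let $Z$ be a subvariety and $Y$ a closed subvariety of $X$.
\begin{enumerate}
\item\label{li:cd:support} If $\mathcal M$ is a coherent sheaf supported in $Y$, then $\sup\Gamma_Z\mathcal M\le\cd(Z,Y)$.
Consequently $\cd(Z,Y)$ increases with $Y$ and is the maximum of its values on the irreducible components of $Y$.
\item\label{li:cd:lower} If $Y$ is irreducible and $C$ is a component of $Z\cap Y$, then $\cd(Z,Y)\ge\dim Y-\dim C$.
\item\label{li:cd:upper} If $Z\cap Y$ is locally the zero set of $r$ functions on $Y$, then $\cd(Z,Y)\le r$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may take $X$ affine and $Z$ closed.
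For \ref{li:cd:support}, a finite filtration reduces us to an $\sO_Y$-module $\mathcal M$.
An exact sequence $0\to\mathcal M'\to\sO_Y^m\to\mathcal M\to0$ gives $H^i(\Gamma_Z\mathcal M)\cong H^{i+1}(\Gamma_Z\mathcal M')$ for $i>\cd(Z,Y)$.
As $\Gamma_Z$ has finite cohomological dimension, descending induction on $i$ proves the inequality.
For the last assertion of \ref{li:cd:support}, note that the kernel of $\sO_{Y_1\cup Y_2}\to\sO_{Y_1}$ is supported in $Y_2$.
Part \ref{li:cd:lower} is Grothendieck's non-vanishing theorem \cite[Theorem~6.1.4]{BSh} at the generic point of $C$, and \ref{li:cd:upper} is read off from the \v Cech complex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amplitude}]
Each side of each formula is the maximum of its values on the members of an open cover.
So let $X=\Spec A$, let $Z$ be closed, and view $\sF$ as a complex of $A$-modules.

Let $s$ be the right side of \eqref{eq:sup}.
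By Lemma~\ref{lem:cd}\ref{li:cd:support} we have $s=\max_j(j+\cd(Z,\supp H^j(\sF)))$, and truncation gives $\sup\Gamma_Z\sF\le s$.
Suppose that $s$ is finite and attained at $j$.
Choose $Y=\Spec A/\mathfrak p$ minimal among the closed subvarieties of $\supp H^j(\sF)$ with $\cd(Z,Y)=s-j$; a minimal one is irreducible.
By the definition of $s$, the complex $\sF_{\mathfrak p}$ has no cohomology above degree $j$.
Hence there is a morphism $\sF_{\mathfrak p}\to(A/\mathfrak p)_{\mathfrak p}[-j]$ that is non-zero on $H^j$.
Since $\Hom_{D(A)}(\sF,A/\mathfrak p[-j])$ commutes with localization, we obtain a distinguished triangle
\[
\sF'\to\sF\xrightarrow{\ \phi\ }\sO_Y[-j]\xrightarrow{+1}
\]
with $H^j(\phi)\ne0$.
The cokernel of $H^j(\phi)$ has support $Y'\subsetneq Y$, so $j+1+\cd(Z,Y')\le s$ by minimality.
The support of $H^i(\sF')$ lies in $\supp H^i(\sF)$ for $i\ne j+1$, and in $\supp H^{j+1}(\sF)\cup Y'$ for $i=j+1$.
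The inequality already proved gives $\sup\Gamma_Z\sF'\le s$.
Thus $H^s(\Gamma_Z\sF)$ surjects onto $H^{s-j}(\Gamma_Z\sO_Y)\neq0$, which proves \eqref{eq:sup}.

For $z\in Z$ we have $\mathbf i_z^!\sF=\mathbf i_z^!\Gamma_Z\sF$.
So $\inf\mathbf i_z^!\sF\ge\inf\Gamma_Z\sF$, with equality when $z$ is an associated point of the lowest cohomology sheaf of $\Gamma_Z\sF$.
By \eqref{eq:duality},
\[
-\inf\Gamma_Z\sF=\max_{z\in Z}\bigl(\dim z+\sup\mathbf i_z^*\DD\sF\bigr),
\]
and this is \eqref{eq:inf}.
\end{proof}

\section{Measuring subvarieties}

\begin{Def}\label{def:measuring}
Let $p$ be a perversity on $\Sigma$ and let $d\in\mathbb Z$.
A subvariety $Z$ is \emph{$p$-measuring of degree $d$} if for all $x\in\Sigma$
\begin{align}
\dim(Z\cap\ol x)&\le\dim x+p(x)-d,\tag{M1}\label{M1}\\
\cd(Z,\ol x)&\le d-p(x).\tag{M2}\label{M2}
\end{align}
It is \emph{strongly $p$-measuring of degree $d$} if \eqref{M1} holds and each non-empty $Z\cap\ol x$ is locally the zero set of $d-p(x)$ functions on $\ol x$.

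A \emph{$p$-measuring family} is a set of pairs $(Z,d)$, with $Z$ a $p$-measuring subvariety of degree $d$, such that for every $x\in\Sigma$ one of the $Z$ meets $\ol x$.
\end{Def}

\begin{Rem}\label{rem:equality}
Strongly measuring subvarieties are measuring by Lemma~\ref{lem:cd}\ref{li:cd:upper}.
The subvarieties of \cite[Definition~4]{Kop} are the closed strongly measuring ones of degree~$0$.

Both inequalities are vacuous when $Z\cap\ol x$ is empty.
If $Z$ is measuring and meets $\ol x$, then Lemma~\ref{lem:cd}\ref{li:cd:lower} shows that both are equalities and that $Z\cap\ol x$ is equidimensional.
This is a variant of the notion of a cohomologically complete intersection \cite{HS}.
Applying these equalities to a $Z$ that meets $\ol y\subseteq\ol x$, we see that a perversity admitting a measuring family must be monotone and comonotone.
\end{Rem}

\begin{Thm}\label{thm:main}
Let $p$ be a monotone and comonotone perversity on $\Xtop$.
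\begin{enumerate}
\item\label{li:main:exact} Let $Z$ be a subvariety and $d\in\mathbb Z$.
For the perverse t-structure on $D^b_c(X)^G$ and the standard one on the target, $\Gamma_Z[d]$ is left t-exact if and only if \eqref{M1} holds, and right t-exact if and only if \eqref{M2} holds.
\item\label{li:main:family} For any set $\fM$ of such pairs $(Z,d)$ the following are equivalent:
\begin{enumerate}
\item[(a)] the pairs $(gZ,d)$, for $g\in G(k)$ and $(Z,d)\in\fM$, form a $p$-measuring family;
\item[(b)] one has
\begin{align*}
\pD^{\le0}(X)^G&=\{\sF:\Gamma_Z\sF\in D^{\le d}\text{ for all }(Z,d)\in\fM\},\\
\pD^{\ge0}(X)^G&=\{\sF:\Gamma_Z\sF\in D^{\ge d}\text{ for all }(Z,d)\in\fM\};
\end{align*}
\item[(c)] a complex $\sF\in D^b_c(X)^G$ is perverse if and only if $\Gamma_Z\sF$ is concentrated in degree $d$ for all $(Z,d)\in\fM$.
\end{enumerate}
\end{enumerate}
\end{Thm}

For connected $G$, condition (a) just says that $\fM$ is a $p$-measuring family.
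One direction of the theorem does not involve the group, and we state it separately.

\begin{Prop}\label{prop:stratified}
Let $p$ be a monotone and comonotone perversity on a stratification $\Sigma$, and let $\sF$ be adapted to $\Sigma$.
\begin{enumerate}
\item If $\sF\in\pD^{\le0}$ and $(Z,d)$ satisfies \eqref{M2}, then $\Gamma_Z\sF\in D^{\le d}$.
If $\sF\in\pD^{\ge0}$ and $(Z,d)$ satisfies \eqref{M1}, then $\Gamma_Z\sF\in D^{\ge d}$.
\item If $\Gamma_Z\sF\in D^{\le d}$ for all $(Z,d)$ in a $p$-measuring family, then $\sF\in\pD^{\le0}$.
The same holds with $\ge$ in place of $\le$.
\end{enumerate}
\end{Prop}

\begin{proof}
Conditions \eqref{M2} and \eqref{M1} can be written as
\[
j+\cd(Z,\ol x)\le d+\bigl(j-p(x)\bigr),\qquad j+\dim(Z\cap\ol x)\le-d+\bigl(j-\ol p(x)\bigr).
\]
So (i) follows from \eqref{eq:generic} and Proposition~\ref{prop:amplitude}.

For (ii), given $(j,x)$, choose a member $(Z,d)$ of the family that meets $\ol x$.
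Both inequalities are then equalities by Remark~\ref{rem:equality}.
If $(j,x)\in P(\sF)$, then \eqref{eq:sup} gives $j-p(x)\le\sup\Gamma_Z\sF-d$.
If $(j,x)\in P(\DD\sF)$, then \eqref{eq:inf} gives $j-\ol p(x)\le d-\inf\Gamma_Z\sF$.
We conclude by \eqref{eq:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode
\begin{enumerate}
\item The conditions are sufficient by Proposition~\ref{prop:stratified}.
For $x\in\Xtop$ let $Y=G\ol x$, a finite union of translates of $\ol x$.
By \eqref{eq:generic},
\[
\sO_Y[-p(x)]\in\pD^{\le0}(X)^G,\qquad \DD\bigl(\sO_Y[-\ol p(x)]\bigr)\in\pD^{\ge0}(X)^G.
\]
If $\Gamma_Z[d]$ is right t-exact, then \eqref{eq:sup} for the first complex gives $p(x)+\cd(Z,\ol x)\le d$.
If it is left t-exact, then \eqref{eq:inf} for the second gives $\ol p(x)+\dim(Z\cap\ol x)\le-d$.
\item For equivariant $\sF$ the complexes $\Gamma_Z\sF$ and $\Gamma_{gZ}\sF$ have cohomology in the same degrees.
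Hence (a) implies (b) by Proposition~\ref{prop:stratified}, and clearly (b) implies (c).
Assume (c).
As the t-structure is bounded, each $\Gamma_Z[d]$ is t-exact.
By \ref{li:main:exact}, $Z$ is $p$-measuring of degree $d$, and so are its translates.
If some $Y=G\ol x$ met none of the $Z$, then every shift of $\sO_Y$ would be perverse, which is absurd.\qedhere
\end{enumerate}
\end{proof}

\begin{Ex}
Even under the hypotheses of \cite{Kop} there are measuring subvarieties that are not strongly measuring, as a well-known example shows (compare \cite{BSc}).
Let $k$ have positive characteristic, let $X$ be the space of $2\times3$ matrices acting on itself by translations, and let $p=-2$.
The locus $Z$ of matrices of rank at most one is Cohen--Macaulay of codimension $2$, so $\cd(Z,X)=2$ by \cite[Proposition~III.4.1]{PS}.
If two equations defined $Z$ near the origin, the \'etale sheaf $\mathbb Q_\ell[4]$ on $Z$ would be perverse there, and $H^3_{\{0\}}(Z,\mathbb Q_\ell)$ would vanish.
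But this group is the quotient of $H^2(\mathbb P^1\times\mathbb P^2,\mathbb Q_\ell)$ by the hyperplane class.
\end{Ex}

We turn to existence.
For a finite stratification the necessary condition of Remark~\ref{rem:equality} is sufficient.
Moreover, a failure of \eqref{M2} can be repaired by enlarging $Z$.

\begin{Thm}\label{thm:existence}
Let $p$ be a monotone and comonotone perversity on a finite stratification $\Sigma$.
\begin{enumerate}
\item\label{li:ex:enlarge} Let $U\subseteq X$ be open and quasi-projective, and let $d\ge p(x)$ for all $x\in\Sigma\cap U$.
Every closed subset $Z_0$ of $U$ satisfying \eqref{M1} lies in a closed subset of $U$ that is strongly $p$-measuring of degree $d$.
\item\label{li:ex:family} There is a finite $p$-measuring family of strongly measuring subvarieties.
\item\label{li:ex:single} If $X$ is quasi-projective and $-\dim x\le p(x)\le0$ for all $x\in\Sigma$, this family can be taken to consist of one closed subvariety of degree $0$.
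\end{enumerate}
\end{Thm}

The dimension count in the proof will be used again in the appendix, so we state it for arbitrary $\Sigma$.
Fix $d$ and write $c(x)=d-p(x)$.

\begin{Lem}\label{lem:cutting}
Let $p$ be monotone and comonotone on $\Sigma$, and let $n\ge0$ be an upper bound for $c$.
Let $W_0\subseteq X$ be open, and let $W_1\supseteq\dots\supseteq W_n$ and $Z_0$ be closed in $W_0$, with $Z_0$ satisfying \eqref{M1}.
Suppose that for all $x\in\Sigma$ and $1\le i\le n$, each irreducible component of $W_{i-1}\cap\ol x$ that is contained in $W_i$ lies either in $Z_0$ or in some $\ol y$ with $y\in\Sigma$ and $c(y)<i$.
Then $W_n$ satisfies \eqref{M1}.
\end{Lem}

\begin{proof}
Set $W_i=W_0$ for $i<0$.
We prove by induction on $i$ that
\[
\dim(W_i\cap\ol x)\le\dim x-i\qquad\text{for all $x\in\Sigma$ with $c(x)\ge i$}.
\]
The lemma follows on taking $i=c(x)$.
The claim is trivial for $i\le0$.
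Let $1\le i\le c(x)$ and let $C$ be a component of $W_{i-1}\cap\ol x$.

If $C\not\subseteq W_i$, then $\dim(C\cap W_i)\le\dim C-1\le\dim x-i$.
If $C\subseteq Z_0$, then $\dim C\le\dim x-c(x)\le\dim x-i$.
In the remaining case $C\subseteq\ol w$, where $w\in\Sigma$ is a generic point of $\ol x\cap\ol y$ and $c(y)<i$.
Monotonicity gives $c(w)\le c(y)<i$, so $C\subseteq W_{c(w)}\cap\ol w$.
By induction and comonotonicity,
\[
\dim C\le\dim w-c(w)\le\dim x-c(x)\le\dim x-i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]\leavevmode
\begin{enumerate}
\item Embed $U$ in a projective space and let $n\geq0$ be an upper bound for $c$.
Let $X_i$ be the union of $Z_0$ and the sets $\ol y\cap U$ with $y\in\Sigma$ and $c(y)<i$; it is closed in $U$.
Put $W_0=U$ and $W_i=W_{i-1}\cap V(f_i)$.
Here $f_i$ is a homogeneous polynomial that vanishes on $X_i$, but at no generic point of any $W_{i-1}\cap\ol x$ outside $X_i$.
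It exists by prime avoidance.
Then $W_n$ contains $Z_0$ and satisfies \eqref{M1} by Lemma~\ref{lem:cutting}.
If $\ol x$ meets $U$, then $c(x)\ge0$, and $f_i$ vanishes on $\ol x\cap U$ for $i>c(x)$.
So $W_n\cap\ol x$ is defined in $\ol x\cap U$ by $f_1,\dots,f_{c(x)}$.
\item Given $x\in\Sigma$, let $U$ be an affine neighborhood of $x$ disjoint from all $\ol y$ with $y\in\Sigma$ and $x\notin\ol y$.
Put $d=p(x)$.
For $y\in\Sigma\cap U$ we have $p(y)\le d$ and $\dim y+p(y)-d\ge\dim x\ge0$.
So \ref{li:ex:enlarge} applies with $Z_0$ a closed point of $\ol x\cap U$.
\item Apply \ref{li:ex:enlarge} with $U=X$, $d=0$ and $Z_0$ a finite set of closed points that meets every $\ol x$.\qedhere
\end{enumerate}
\end{proof}

\section{Attracting sets}

Let $\Gm$ act on an affine scheme $Y=\Spec A$ of finite type.
We grade $A$ so that $f(tu)=t^mf(u)$ for $f\in A_m$.
The \emph{attracting set} $Y^+=V(A_{<0})$ consists of the points $u$ for which $\lim_{t\to0}tu$ exists.
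The \emph{repelling set} $Y^-=V(A_{>0})$ is defined in the same way with $t\to\infty$.
Their intersection is the fixed locus, and taking the limit is a morphism from $Y^\pm$ to the fixed locus.
Its fiber over a closed fixed point $z$ is denoted $Y_z^\pm$.
If $z$ is an isolated fixed point, then $Y_z^+$ is a connected component of $Y^+$.

\begin{Thm}\label{thm:attracting}
Let $p$ be a perversity on $\Sigma$.
Let $U\subseteq X$ be an affine open subset with a $\Gm$-action that preserves $\ol x\cap U$ for all $x\in\Sigma$, and let $Z$ be a union of connected components of $U^+$.
The following are equivalent:
\begin{enumerate}
\item\label{li:att:strong} $Z$ is strongly $p$-measuring of degree $d$;
\item\label{li:att:meas} $Z$ is $p$-measuring of degree $d$;
\item\label{li:att:dim} for all $x\in\Sigma$ and all closed fixed points $z\in Z$,
\[
\dim(Z\cap\ol x)\le\dim x+p(x)-d,\qquad \dim(U_z^-\cap\ol x)\le d-p(x).
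\]
\end{enumerate}
\end{Thm}

The theorem follows from a count of equations.
For rings graded in degrees of one sign, the corresponding description of cohomological dimension by fiber dimensions is familiar, see for instance \cite{BH}.

\begin{Lem}\label{lem:equations}
Let $\Gm$ act on an affine variety $Y$, let $z$ be a closed fixed point, and put $r=\dim Y_z^-$.
On an open neighborhood of $Y_z^+$, the set $Y^+$ is the zero set of $r$ functions.
On every open neighborhood $V$ of $z$ one has $\cd(Y^+\cap V,Y)\ge r$.
\end{Lem}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:cd}\ref{li:cd:support} and \ref{li:cd:lower}, since $Y^+\cap Y_z^-=\{z\}$ and every component of $Y_z^-$ contains $z$.

For the first, write $Y=\Spec A$.
Recall that $A_0$ and $A_{\le0}$ are finitely generated $k$-algebras and that each $A_m$ is a finite $A_0$-module.
Let $\mathfrak m\subset A_0$ be the ideal of invariant functions vanishing at $z$, so that $Y_z^-=V(\mathfrak m,A_{>0})$.
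Consider the surjection
\[
R=A_{\le0}/\mathfrak mA_{\le0}\longrightarrow A/(\mathfrak m,A_{>0}).
\]
Its kernel is spanned by products $ab$ with $a\in A_m$, $b\in A_{-l}$ and $l\ge m>0$.
The function $a^lb^m$ is invariant and vanishes at $z$.
Therefore
\[
(ab)^l=(a^lb^m)\,b^{l-m}\in\mathfrak mA_{\le0}.
\]
So the kernel is nilpotent and $\dim R=r$.

The graded algebra $R$ is finitely generated with $R_0=k$.
Lift a homogeneous system of parameters of $R$ to homogeneous elements $f_1,\dots,f_r\in A_{<0}$.
As $R/(f_1,\dots,f_r)$ is finite-dimensional, it vanishes in degree $-e$ for all large $e$.
Choose such an $e$ divisible by the degrees of finitely many homogeneous elements of $A_{<0}$ that define $Y^+$.
Then $V(A_{-e})=Y^+$.

The finite $A_0$-module $M=(A/(f_1,\dots,f_r))_{-e}$ satisfies $M=\mathfrak mM$.
By Nakayama's lemma it is killed by some $g\in1+\mathfrak m$, that is, $gA_{-e}\subseteq(f_1,\dots,f_r)$.
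So $V(f_1,\dots,f_r)$ and $Y^+$ agree on the open set $g\ne0$.
This set contains $Y_z^+$ because $g$ is invariant and $g(z)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attracting}]
We know that \ref{li:att:strong} implies \ref{li:att:meas}.
Apply Lemma~\ref{lem:equations} to $Y=\ol x\cap U$ and to the fixed points $z\in Z\cap Y$; for $z\notin Y$ the set $U_z^-\cap\ol x$ is empty.
The set $Z\cap Y$ is open in $Y^+$, and each of its closed points lies in one of these $Y_z^+$.
The second assertion of the lemma thus shows that \ref{li:att:meas} implies \ref{li:att:dim}, and the first shows that \ref{li:att:dim} implies \ref{li:att:strong}.
\end{proof}

When all strata have even dimension, the \emph{middle perversity} is $p(x)=-\frac12\dim x$.

\begin{Cor}\label{cor:borel}
Let $G$ be connected reductive with Lie algebra $\mathfrak g$, and let $\mathfrak b$ be the Lie algebra of a Borel subgroup $B$.
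Suppose that $X$ has finitely many orbits and that $\mu\colon X\to\mathfrak g$ is equivariant and quasi-finite.
Then all orbits have even dimension, and $Z=\mu^{-1}(\mathfrak b)$ is strongly measuring of degree $0$ for the middle perversity.
A complex $\sF\in D^b_c(X)^G$ is perverse if and only if $\Gamma_Z\sF$ is concentrated in degree $0$.
\end{Cor}

The nilpotent cone has finitely many orbits in every characteristic (see \cite{HSp}), and $N\cap\mathfrak b=\mathfrak n$.
So the corollary contains Example~\ref{ex:nilcone}.
The dimension estimate in its proof is the classical one of Steinberg and Spaltenstein \cite{Ste,Spa}.

\begin{proof}
Choose a maximal torus of $B$, with Lie algebra $\mathfrak t$, and let $\Gm$ act on $\mathfrak g$ through a regular dominant cocharacter.
The attracting set is $\mathfrak b=\mathfrak t\oplus\mathfrak n$, the repelling set is the opposite subalgebra $\mathfrak b^-$, and the fixed locus is $\mathfrak t$.
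Let $Y\subseteq\mathfrak g$ be an orbit closure.
The characteristic polynomial in a faithful representation of $G$ is constant on $Y$, so $Y\cap\mathfrak t$ is finite.
Taking limits shows that $Y\cap\mathfrak b\subseteq(Y\cap\mathfrak t)+\mathfrak n$.

Put $m=\dim G/B$ and $\widetilde Y=G\times^B(Y\cap\mathfrak b)$, and project $\widetilde Y\times_Y\widetilde Y$ to $G/B\times G/B$.
The orbit indexed by a Weyl group element $w$ has dimension $m+\ell(w)$.
The fibers over it are isomorphic to $Y\cap\mathfrak b\cap w\mathfrak b$ and so have dimension at most $\dim(\mathfrak n\cap w\mathfrak n)=m-\ell(w)$.
Hence
\[
2m\ge\dim(\widetilde Y\times_Y\widetilde Y)\ge2\dim\widetilde Y-\dim Y=2m+2\dim(Y\cap\mathfrak b)-\dim Y.
\]
So $\dim(Y\cap\mathfrak b)\le\frac12\dim Y$, and likewise for $\mathfrak b^-$.
By Lemma~\ref{lem:equations}, the set $Y\cap\mathfrak b$ is locally defined in $Y$ by at most $\frac12\dim Y$ equations.
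Every adjoint orbit meets $\mathfrak b$, so Krull's theorem gives $\dim(Y\cap\mathfrak b)=\frac12\dim Y$.
In particular $\dim Y$ is even.

For $x\in\Xtop$ let $Y$ be the closure of $\mu(\ol x)$.
Since $\mu$ is quasi-finite, $\dim x=\dim Y$ and $\dim(Z\cap\ol x)\le\frac12\dim x$.
Local equations for $Y\cap\mathfrak b$ pull back to local equations for $Z\cap\ol x$.
Thus $Z$ is strongly measuring.
It meets every orbit, and Theorem~\ref{thm:main} applies.
\end{proof}

For the rest of this section let $k=\mathbb C$.
A symplectic variety in the sense of \cite{Bea} is a normal variety with a symplectic form on its smooth locus that extends to a regular $2$-form on any resolution.
We use three results of Kaledin \cite[Theorems~2.3 and~2.5, Lemma~2.9]{Kal}.
Such a variety is stratified by finitely many symplectic leaves.
The normalization of the closure of a leaf is again a symplectic variety.
On a projective resolution, the extended form restricts to zero on every smooth subvariety of a fiber.

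\begin{Cor}\label{cor:symplectic}
Let $X$ be a symplectic variety and $\Sigma$ the set of generic points of its leaves.
Let $\Gm$ act on $X$ preserving the symplectic form, and let $z$ be an isolated fixed point.
Then $Z=\{u:\lim_{t\to0}tu=z\}$ is strongly measuring of degree $0$ for the middle perversity, and its intersection with each leaf is empty or Lagrangian.
If $z$ lies in the closure of every leaf, then a complex $\sF$ adapted to $\Sigma$ is perverse if and only if $\Gamma_Z\sF$ is concentrated in degree $0$.
\end{Cor}

\begin{proof}
By \cite{Sum} the point $z$ has an invariant affine neighborhood $U$, and then $Z=U_z^+$.
We first recall the usual argument showing that $Z\cap S$ is isotropic for each leaf $S$.

Choose an equivariant projective resolution $\pi\colon\widetilde S\to\ol S$ that is an isomorphism over $S$.
The symplectic form of $S$ extends to an invariant form $\omega$ on $\widetilde S$.
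Let $E$ be a connected component of the fixed locus of $\widetilde S$ that meets $\pi^{-1}(z)$.
Since $z$ is isolated, $E$ lies in $\pi^{-1}(z)$, hence in one fiber over the normalization of $\ol S$.
So $\omega|_E=0$.
The attracting set $E^+$ is a smooth subvariety \cite{BB}, and the action on it extends to a morphism $a\colon\mathbb A^1\times E^+\to E^+$ with $a_0(E^+)=E$.
The identity $a_t^*(\omega|_{E^+})=\omega|_{E^+}$ holds for $t\ne0$, hence also for $t=0$.
Thus $\omega|_{E^+}=0$.
As $\pi$ is proper, finitely many such $E^+$ cover $Z\cap S$, which is therefore isotropic.

The same holds for the inverse action, so $\dim(U_z^\pm\cap\ol x)\le\frac12\dim x$ for all $x\in\Sigma$.
By Theorem~\ref{thm:attracting}, $Z$ is strongly measuring.
By Remark~\ref{rem:equality}, every component of $Z\cap S$ has dimension $\frac12\dim S$.
The last assertion is Proposition~\ref{prop:stratified}.
\end{proof}

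\begin{Ex}\label{ex:lagrangian}
A smooth Lagrangian need not be measuring.
Let $n\ge3$ and let $X\subset\mathfrak{sl}_n$ be the set of matrices of rank at most one.
This is a symplectic variety of dimension $2n-2$ whose leaves are the two $\mathrm{SL}_n$-orbits.
Let $Z$ be the span of the matrix units $E_{12},\dots,E_{1n}$.
It is a component of $X\cap\mathfrak n$, and so it meets both leaves in Lagrangians.
The elements of $X$ with zero first row form an irreducible variety of dimension $2n-3$ that meets $Z$ only at the origin.
By Lemma~\ref{lem:cd}, $\cd(Z,X)\ge2n-3$.
The complex $\sO_X[n-1]$ is perverse because $X$ is Cohen--Macaulay, and yet $\sup\Gamma_Z(\sO_X[n-1])\ge n-2>0$.
\end{Ex}

\begin{Ex}
Let $X$ be the closure of a spherical orbit in the affine Grassmannian of a reductive group, stratified by the orbits $\mathrm{Gr}^\lambda$, where $\lambda$ is dominant and $\dim\mathrm{Gr}^\lambda=2\langle\rho,\lambda\rangle$.
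Put $p(\mathrm{Gr}^\lambda)=-\lfloor\langle\rho,\lambda\rangle\rfloor$.
The semi-infinite orbits $S_\nu$ and $T_\nu$ are the attracting and repelling sets of an isolated fixed point.
Their non-empty intersections with the closure of $\mathrm{Gr}^\lambda$ have dimensions $\langle\rho,\lambda+\nu\rangle$ and $\langle\rho,\lambda-\nu\rangle$ \cite[Theorem~3.2]{MV}.
Theorem~\ref{thm:attracting}, applied to an invariant affine neighborhood of the fixed point, shows that $S_\nu\cap X$ is strongly measuring of degree $-\lfloor\langle\rho,\nu\rangle\rfloor$.
So an equivariant coherent complex $\sF$ on $X$ is perverse if and only if $\Gamma_{S_\nu\cap X}\sF$ is concentrated in this degree for all $\nu$.
This is a coherent analog of \cite[Theorem~3.5]{MV}.
\end{Ex}

\section*{Appendix. Infinitely many orbits}

Theorem~\ref{thm:main} allows infinitely many orbits, but measuring families need not exist in that case.
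For example, let $G$ be trivial, let $X=\mathbb A^2$, and let $p$ be $0$ at closed points and $-1$ elsewhere.
Suppose that $Z\ne\emptyset$ is measuring of degree $d$.
Remark~\ref{rem:equality} gives $d=0$ at a closed point of $Z$, and then $\dim Z=1$ at the generic point of $X$.
Now \eqref{M1} fails at the generic point of a curve in $Z$.
We show that generic equations and families of supports remove this obstruction.

Let $p$ be monotone and comonotone on $\Xtop$.
Put $n=\max p-\min p$, and let $K$ be an algebraic closure of $k(t_0,\dots,t_n)$.
A subscript $K$ denotes base change.
Fix an affine open subset $U=\Spec A$ and an integer $d$ with $\min p\le d\le\max p$, and put $c=d-p$, so that $c\le n$.

For $f\in A[t_i]$ let $B(f)\subseteq U$ be the common zero set of the coefficients of $f$.
Let $S_i$ be the set of $f\in A[t_i]$ for which $B(f)$ is covered by finitely many $\ol y$ with $y\in\Xtop$ and $c(y)<i$.
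Since $B(fg)=B(f)\cup B(g)$, this is a multiplicative subset of $A_K$.
Define
\[
\Phi_{U,d}(\sF)=R\Gamma(U,\sF)\otimes_AS_0^{-1}A_K\otimes_{A_K}\bigotimes_{i=1}^n\bigl[A_K\to S_i^{-1}A_K\bigr],
\]
where the two-term complexes lie in degrees $0$ and $1$ and are tensored over $A_K$.
This is local cohomology on $\Spec S_0^{-1}A_K$ with supports in the family of all $V(f_1,\dots,f_n)$, $f_i\in S_i$.

\begin{Thm}\label{thm:generic}
Let $p$ be a monotone and comonotone perversity on $\Xtop$.
Let $U$ run through a finite affine open cover of $X$, and $d$ through the integers from $\min p$ to $\max p$.
Then
\begin{align*}
\pD^{\le0}(X)^G&=\{\sF\in D^b_c(X)^G:\Phi_{U,d}(\sF)\in D^{\le d}\text{ for all }U,d\},\\
\pD^{\ge0}(X)^G&=\{\sF\in D^b_c(X)^G:\Phi_{U,d}(\sF)\in D^{\ge d}\text{ for all }U,d\}.
\end{align*}
\end{Thm}

\begin{proof}
It suffices to show that the functors $\Phi_{U,d}[d]$ are t-exact and that no non-zero object is killed by all of them.
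Indeed, they then commute with taking cohomology objects and detect their vanishing, and the perverse t-structure is bounded.

For $f=(f_0,\dots,f_n)\in S_0\times\dots\times S_n$, let $W_0\subseteq U_K$ be the open set $f_0\ne0$, let $W_i=W_{i-1}\cap V(f_i)$, and put $Z_f=W_n$.
By construction $\Phi_{U,d}(\sF)$ is the filtered colimit, over the tuples $f$ ordered by divisibility, of the \v Cech complexes computing $\Gamma_{Z_f}\sF_K$ on $W_0$.

Irreducible $k$-varieties remain irreducible over $K$, so we may regard $\Xtop$ as a stratification of $X_K$.
A component $C$ of $W_{i-1}\cap\ol x_K$ is defined over the algebraic closure of $k(t_0,\dots,t_{i-1})$, over which $t_i$ is transcendental.
If $f_i$ vanishes on $C$, then all its coefficients do, and hence $C\subseteq\ol y_K$ for some $y$ with $c(y)<i$.
Lemma~\ref{lem:cutting}, with $Z_0=\emptyset$, shows that $Z_f$ satisfies \eqref{M1}.

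Given $\sF$, choose a finite stratification $\Sigma'\subseteq\Xtop$ to which it is adapted.
Choose $h_i\in S_i$ whose coefficients generate the ideal of the union of the sets $\ol y\cap U$ with $y\in\Sigma'$ and $c(y)<i$.
The tuples $f$ with $h_i\mid f_i$ for all $i$ are cofinal.
Take such an $f$ and let $x\in\Sigma'$.
Then $f_i$ vanishes on $\ol x_K\cap U_K$ for $i>c(x)$.
So $Z_f\cap\ol x_K$ is empty if $c(x)<0$, and is defined in $W_0\cap\ol x_K$ by $f_1,\dots,f_{c(x)}$ otherwise.
Thus $Z_f$ is strongly measuring of degree $d$ with respect to $\Sigma'$.
Supports and duality commute with field extension, so $\sF_K$ is adapted to $\Sigma'$, and the conditions \eqref{eq:generic} are the same for $\sF$ and $\sF_K$.
Proposition~\ref{prop:stratified} and the exactness of filtered colimits now show that $\Phi_{U,d}[d]$ is t-exact.

Finally, let $\sF\ne0$ and let $x$ be a generic point of its support.
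Take $U$ containing $x$ and $d=p(x)$, and let $\xi$ be the generic point of $\ol x_K$.
No $f\in S_0$ vanishes at $\xi$, since otherwise $x\in\ol y$ for some $y$ with $p(y)>p(x)$, contrary to monotonicity.
For $i\ge1$ the set $S_i$ contains an element $f$ with $B(f)=\ol x\cap U$.
It acts nilpotently on the cohomology of $(\sF_K)_\xi$, which has finite length, and so $S_i^{-1}(\sF_K)_\xi=0$.
Therefore $\Phi_{U,d}(\sF)_\xi\cong(\sF_K)_\xi\ne0$.
\end{proof}

\end{document}
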